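\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The Limit of Log-Shaving for Episode Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Episode Matching} we are given a text $S$ of length $n$ and a pattern $P$ of length $m$, and we look for a shortest substring of $S$ in which $P$ occurs as a subsequence. Bille et al.\ ruled out $O((nm)^{1-\epsilon})$ time under the Strong Exponential Time Hypothesis. We determine how many logarithmic factors can be saved in the worst case. Binary instances can be solved in $O(n+nm/\log^2 n)$ time, and we prove that they cannot be solved in $O(n+nm/\log^{2+\epsilon} n)$ time, unless the \emph{Formula-SAT Hypothesis} of Abboud and Bringmann is false. The exponents match throughout the range $\log^{2+\Omega(1)}n\le m\le 2^{\log^{o(1)}n}$. For longer patterns our lower bound loses a factor $\log^3 m$, so for $m=\Theta(n^\alpha)$ it excludes $O(nm/\log^{5+\epsilon}n)$ time.

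The same reduction gives much stronger consequences of a polynomial speedup. An $O((nm)^{1-\epsilon})$ algorithm would decide satisfiability of arbitrary De Morgan formulas with $\nu$ variables and size $s$ in $(2^\nu s)^{1-\epsilon}\nu^{O(1)}$ time, even for exponentially large $s$. A subquadratic algorithm that reports all shortest substrings would give a similar speedup for quantified Boolean formulas.
\end{abstract}

\section{Introduction}
Let $S$ be a string of length $n$ and $P$ a string of length $m\le n$. Call a substring of $S$ a \emph{window} if $P$ is a subsequence of it, that is, if the letters of $P$ appear in it in order, possibly with gaps. The \emph{Episode Matching} problem~\cite{Das} asks for a shortest window.

\subsection{Logarithmic factors}
Das et al.~\cite{Das} posed the problem in 1997 and saved a logarithmic factor over the straightforward $O(nm)$ running time. Tiskin's algorithm for semi-local LCS~\cite[Section 5.2]{Tiskin}, which also finds windows, saves two logarithmic factors up to powers of $\log\log n$. On the other side, Bille, G{\o}rtz, Mozes, Steiner and Weimann~\cite{Bille} reduced Orthogonal Vectors to Episode Matching on binary strings. They concluded that the Strong Exponential Time Hypothesis (SETH) excludes $O((nm)^{1-\epsilon})$ time for $m=n^\alpha$. Their bound leaves room for any subpolynomial speedup, and in particular for any number of logarithmic factors.

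We show that two is the limit. Our assumption is the Formula-SAT Hypothesis, which Abboud and Bringmann~\cite{AB} introduced for lower bounds at this scale. It says that exhaustive search cannot be beaten on De Morgan formulas of super-cubic size (Conjecture~\ref{con:fsh}).

To cover all pattern lengths in one statement, call a function $\mu:\mathbb N\to\mathbb N$ \emph{admissible} if it is nondecreasing and computable in $\log^{O(1)}n$ time, $\mu(2n)=O(\mu(n))$, and there is a constant $\gamma>2$ such that $\log^\gamma n\le\mu(n)\le n/20$ for all large $n$. Possible growth rates include $\Theta(\log^\gamma n)$ and $\Theta(n^\alpha)$ for rational $\gamma>2$ and $0<\alpha\le1$.

\begin{theorem}\label{thm:lower}
For any $\epsilon>0$ and any admissible $\mu$, Episode Matching on binary strings of lengths $n$ and $m=\mu(n)$ has no algorithm with running time
\[
O\Bigl(n+\frac{nm}{\log^{2+\epsilon}n\cdot\log^3m}\Bigr),
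\]
unless the Formula-SAT Hypothesis is false.
\end{theorem}

If $\log m=\log^{o(1)}n$, the factor $\log^3m$ can be absorbed into $\epsilon$. So Theorem~\ref{thm:lower} excludes $O(n+nm/\log^{2+\epsilon}n)$ time. A direct use of tabulation in the style of Masek and Paterson~\cite{MP} gives the matching upper bound.

\begin{theorem}\label{thm:upper}
Episode Matching can be solved in $O(n+nm/\log^2n)$ time over alphabets of constant size, and in $O(n+nm\log\log n/\log^2n)$ time over integer alphabets of size $n^{O(1)}$.
\end{theorem}

Under the hypothesis, the best exponent $c$ in a running time of the form $O(n+nm/\log^cn)$ is therefore exactly $2$. Moreover, binary instances take linear time for $m\le\log^2n$, and superlinear time for $m=\Theta(\log^{2+\epsilon}n)$. We do not obtain matching exponents for algorithms that are only required to handle long patterns. For $m=\Theta(n^\alpha)$ our results place the best exponent between $2$ and $5$, and this gap remains open.

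The proof of Theorem~\ref{thm:lower} has two parts. In Section~\ref{sec:reduction} we write a list of formulas into $S$ and all assignments into $P$, so that sliding $P$ along $S$ evaluates every formula on every assignment. The encodings of different assignments overlap almost entirely. As a result, the product $nm$ is nearly linear in the formula size, whereas the usual split-and-list reductions make it at least quadratic. In Section~\ref{sec:lower} we use shrinkage to turn one formula on $\nu$ variables into many formulas on few variables, smaller on average by a factor of almost $\nu^2$. Since $\nu=\Theta(\log n)$, this gains two logarithmic factors.

\step{Related work.}
Kosche et al.~\cite{Kosche} gave another Orthogonal Vectors reduction for subsequences in bounded ranges. Abboud et al.~\cite{AHVW} were the first to connect log-shaving for string problems to satisfiability of formulas and branching programs. Abboud and Bringmann~\cite{AB} sharpened the connection and excluded $O(n^2/\log^{7+\epsilon}n)$ time for LCS over alphabets of superconstant size, Fr\'echet distance, and regular expression matching.

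The closest technical predecessor is Lohrey's proof~\cite{Lohrey} that subsequence testing is $\mathsf{NC}^1$-hard, and $\mathsf{PSPACE}$-complete on compressed strings. He simulates monotone maps by greedy alignments of binary strings and evaluates formula trees by composing such maps. Sections~\ref{sec:strings} and~\ref{sec:formula} rest on the same two principles. His construction for compressed strings keeps the entire computation in the text and uses a number of states exponential in the depth of the formula. We need the pattern to supply the input, logarithmically many states, and control over every starting position. For an earlier link between formulas and planar programs of small width see~\cite{BLMS}.

\subsection{Polynomial factors}
Recent preprints~\cite{OpenAI,Claude} give subexponential algorithms for satisfiability of CNF formulas of fixed width, and so refute SETH. The lower bound of~\cite{Bille} then rests on the hardness of Orthogonal Vectors alone. In Section~\ref{sec:poly} we show that a polynomial speedup for Episode Matching would reach far beyond CNF formulas.

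\begin{theorem}\label{thm:poly}
Let $0<\alpha\le1$ be rational, let $0<\epsilon\le\alpha/(1+\alpha)$, and let $\mu(n)=\Theta(n^\alpha)$ be admissible. Suppose that Episode Matching on binary strings of lengths $n$ and $m=\mu(n)$ can be solved in $O((nm)^{1-\epsilon})$ time. Then satisfiability of De Morgan formulas with $\nu$ variables and size $s\le2^{\alpha\nu}$ can be decided in $(2^\nu s)^{1-\epsilon}\nu^{O(1)}$ time.
\end{theorem}

The case of CNF formulas gives the SETH bound of~\cite{Bille}. The case $s=2^{o(\nu)}$ covers all circuits of fan-in two and depth $o(\nu)$, so the NC-SETH of~\cite{AHVW} suffices as an assumption. Our gadgets also handle the Formula-Pair problem of~\cite{AB}, which generalizes Orthogonal Vectors (see the end of Section~\ref{sec:formula}). Finally, the reporting version of the problem can handle arbitrary quantifiers.

\begin{theorem}\label{thm:qbf}
Suppose that all shortest windows of a binary instance can be reported in $O(n^{2-\epsilon})$ time, where $0<\epsilon\le1$. Then any sentence $Q_1x_1\cdots Q_\nu x_\nu\,F$, with $Q_i\in\{\exists,\forall\}$ and $F$ a De Morgan formula of size $s\le2^\nu$, can be evaluated in $(2^\nu s)^{1-\epsilon/2}\nu^{O(1)}$ time.
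\end{theorem}

\section{Preliminaries}
Logarithms are to base two, $[W]=\{0,\dots,W-1\}$, and strings are indexed from $0$. The \emph{greedy alignment} of $P$ from position $i$ matches $P[0]$ to its first occurrence in $S$ at or after $i$, and each further letter to its first occurrence after the previous match. The substring $S[i\cdots j]$ is a window if and only if this alignment ends at or before $j$. A window is \emph{minimal} if it contains no other window.

A \emph{formula} is a De Morgan formula: a binary tree with gates $\wedge$ and $\vee$ whose leaves are literals or constants. Its \emph{size} $|F|$ is the number of leaves. By propagating constants we can turn a formula, in linear time, into either a single constant or a \emph{constant-free} formula on a subset of its leaves. We do this whenever needed, and deal with single constants directly. A formula is monotone in the values of its leaves.

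Algorithms for Episode Matching run on a word RAM with $\Theta(\log n)$-bit words and the usual Boolean and arithmetic operations. We use the following hypothesis of Abboud and Bringmann.

\begin{conjecture}[Formula-SAT Hypothesis~\cite{AB}]\label{con:fsh}
For no $\delta>0$ can satisfiability of formulas with $\nu$ variables and size at most $\nu^{3+\delta}$ be decided in $O(2^\nu/\nu^\delta)$ time.
\end{conjecture}

We adopt the cost convention of~\cite{AB}. The machine in Conjecture~\ref{con:fsh} has words of $\Theta(\log\nu)$ bits, and it is charged $\nu^{1+o(1)}$ for simulating one step of a machine with $\Theta(\nu)$-bit words. We will count steps on $\Theta(\nu)$-bit words and pay this factor at the end. All our reductions are deterministic, so they also transfer randomized algorithms.

The only deep result we need is Tal's sharp form of H{\aa}stad's shrinkage theorem~\cite{Hastad}.

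\begin{lemma}[\cite{Tal14}]\label{lem:tal}
Let $F$ be a formula of size $s$. Leave each variable free independently with probability $p$, and give the other variables independent uniform values. The expected size of a smallest formula for the restricted function is $O(1+p^2s)$.
\end{lemma}

The bound in~\cite{Tal14} is $O(p^2s+p\sqrt s)$ with constants having size zero, which implies the form above.

\section{From Formulas to Episode Matching}\label{sec:reduction}
All three hardness theorems come from the following lemma.

\begin{lemma}\label{lem:main}
There is a constant $C$ with the following property. Suppose we are given a list of constant-free formulas over $k$ variables, each of size at most $\ell$ and of total size at most $L$, where $2\le\ell\le2^{k-2}$. Let $m$ and $n$ be integers with
\[
m\ge C\,2^k\log^4\ell\qquad\text{and}\qquad n\ge\max\{20m,\;C\,kL\log^4\ell\}.
\]
In $O(n+2^kk^2)$ time we can construct binary strings $S$ and $P$ of lengths $n$ and $m$, and a number $\tau$, such that no window is shorter than $\tau$, and there is a window of length $\tau$ if and only if some formula in the list is satisfiable.

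If the list consists of one formula, its truth table can be computed within the same time from the positions of the windows of length $\tau$.
\end{lemma}

We first simulate a simple kind of program by binary strings. We then compile formulas into such programs, and finally design an input that presents every assignment to every formula.

\subsection{Monotone Programs}\label{sec:strings}

\begin{definition}[Monotone program]
An \emph{instruction} of width $W\ge2$ is a pair $(g_0,g_1)$ of nondecreasing maps $[W]\to[W]$. On reading a bit $e$, it changes the state $u\in[W]$ to $g_e(u)$. A \emph{line} is a sequence of $r$ instructions, and a \emph{cell} is a sequence of $r$ bits. A line reads a cell by executing its instructions in order, with the $i$th instruction reading the $i$th bit.

A \emph{program} is a sequence of $N$ lines, and an \emph{input} is a sequence of $M\le N$ cells. For $0\le p\le N-M$, the \emph{run at shift $p$} starts in state $0$ and lets line $p+j$ read cell $j$, for $j=0,\dots,M-1$. The shift is \emph{accepting} if the run ends in state $W-1$.
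\end{definition}

\begin{lemma}\label{lem:strings}
Let $\lambda=r(W^2+6W+1)+2$, let $K$ be an integer with $4rW^2<K\le4rW^2+\lambda$, and put
\[
\Lambda=K+1+4rW(W+1)\le9\lambda,\qquad \tau=M\Lambda+K+2.
\]
Given a program and an input, we can construct binary strings with $|S|=N\Lambda+K+2$ and $|P|=M\lambda+K+2W$, in time linear in their lengths, such that the windows of length at most $\tau$ are exactly the substrings $S[p\Lambda\cdots p\Lambda+\tau-1]$ for accepting shifts $p$.
\end{lemma}

For the proof we reverse the order of the states, replacing each map $g$ by $u\mapsto W-1-g(W-1-u)$. The maps stay nondecreasing. Thus, for the rest of this subsection, runs start in state $W-1$ and accept in state $0$.

\step{Constructing $S$.}
The \emph{table} $T(g)$ of a nondecreasing map $g$ is built from $2W^2$ zeros, numbered from $0$, by inserting $2W$ ones:
\begin{itemize}
\item for each $u\in[W]$, a one called \emph{entry $u$} directly after zero number $Wg(u)+u$;
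\item for each $v\in[W]$, a one called \emph{exit $v$} directly after zero number $W^2+Wv+W-1$.
\end{itemize}
The numbers $Wg(u)+u$ are strictly increasing and smaller than $W^2$. So the table contains the entries in order and then the exits in order, and no two ones are adjacent. It begins with $0$ and ends with $1$. For example, the identity map on $[2]$ has the table $010001001001$.

A line with instructions $(g^0_0,g^0_1),\dots,(g^{r-1}_0,g^{r-1}_1)$ becomes the \emph{block}
\[
0^K1\;\;T(g^0_0)\,T(g^0_1)\;\cdots\;T(g^{r-1}_0)\,T(g^{r-1}_1),
\]
of length $\Lambda$. We call the one after $0^K$ the \emph{marker} of the block. If $B_j$ is the block of line $j$, then
\[
S=1\;B_0\,B_1\cdots B_{N-1}\;0^K1 .
\]

\step{Constructing $P$.}
For a bit $e$, let
\[
c(e)=(01)^{2We}\;\,0^{W^2}1\;\,(01)^{3W-2We}.
\]
A cell $e_0\cdots e_{r-1}$ becomes the string $01\,c(e_0)\cdots c(e_{r-1})$, of length $\lambda$. If $C_j$ is the string of cell $j$, then
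\[
P=1\;0^K1\;(01)^{W-1}\;C_0\,C_1\cdots C_{M-1}.
\]

\step{Correctness.}
For the analysis, regard the final $0^K1$ of $S$ as the beginning of a block $B_N$, and continue $S$ forever with blocks of identity instructions. Then no greedy alignment fails. The marker of $B_j$ is at position $j\Lambda+K+1$, and the preceding one is at position $j\Lambda$. Each block contains $D=4rW+1$ ones. Number the ones of $S$ starting from $-1$, so that the marker of $B_j$ has number $jD$.

We say that a greedy alignment is \emph{at} a one if its last match is that one. Since no two ones are adjacent, matching $01$ moves it to the next one.

\begin{claim}\label{cl:cell}
Suppose that line $j$ changes state $u$ to $u'$ when it reads cell $i$. Then matching $C_i$ moves a greedy alignment from the one numbered $jD+u$ to the one numbered $(j+1)D+u'$.
\end{claim}
\begin{proof}
Consider first an alignment at entry $u$ of a table $T(g)$. Matching $0^{W^2}$ takes it to zero number $W^2+Wg(u)+u$ of the same table. This zero comes after all entries and after all exits $v<g(u)$, and it comes before exit $g(u)$. Hence $0^{W^2}1$ leads from entry $u$ to exit $g(u)$.

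Now let $(g_0,g_1)$ be instruction $t$ of line $j$, and let $z=jD+1+4Wt$. In $T(g_e)$, entry $u$ has number $z+2We+u$ and exit $v$ has number $z+2We+W+v$. The three parts of $c(e)$ therefore act as
\[
z+u\;\longmapsto\;z+2We+u\;\longmapsto\;z+2We+W+g_e(u)\;\longmapsto\;z+4W+g_e(u).
\]
The initial $01$ of $C_i$ leads to number $jD+1+u$. The $r$ strings $c(e)$ then lead to number $jD+1+4Wr+u'=(j+1)D+u'$.
\end{proof}

Consider the greedy alignment of $P$ from any position $x$. It matches $P[0]$ at some position $x'\ge x$. Let $B_p$ be the block of the first marker strictly after $x'$. Then $x'\le p\Lambda$, and there are at most $4rW^2<K$ zeros between positions $x'$ and $p\Lambda$. So the next $K$ zeros of $P$ end inside the initial run $0^K$ of $B_p$, and the following one is matched to the marker of $B_p$. After $(01)^{W-1}$ the alignment is at number $pD+W-1$. By Claim~\ref{cl:cell} it ends at number $(p+M)D+u$, where $u$ is the final state of the run at shift $p$.

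The end position is thus at least $(p+M)\Lambda+K+1$, with equality exactly when $u=0$. Consequently the substring from $x$ to the end position has length at least $\tau$, with equality exactly when $x=p\Lambda$ and $u=0$. In that case it lies within the original string $S$ if and only if $p\le N-M$. This proves Lemma~\ref{lem:strings}.

\subsection{Evaluating a Formula}\label{sec:formula}
Let $\rho(G)$ be the largest number of right edges on a root-to-leaf path of a formula $G$. If we put the larger subformula on the left at every gate, then $\rho(G)\le\log|G|$. This is the familiar way of evaluating an expression with few registers, cf.~\cite{SU}.

\begin{lemma}\label{lem:formula}
Let $G$ be a constant-free formula and let $W\ge\rho(G)+3$. In $O(W|G|)$ time we can construct a sequence of instructions of width $W$, one for each leaf of $G$ from left to right, with these properties.
\begin{enumerate}
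\item[(i)] Give the leaves arbitrary truth values, and let each instruction read the value of its leaf. Then state $0$ is taken to $W-1$ if $G$ evaluates to true, and to $0$ otherwise.
\item[(ii)] Every map fixes state $W-1$.
\item[(iii)] Every map selected by the bit $0$ fixes state $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first work on all nonnegative integers. For $d\ge0$ and $e\in\{0,1\}$, define the nondecreasing maps
\[
\mathrm{split}_{d,e}(u)=\begin{cases}u&\text{if }u<d,\\ d+e&\text{if }u=d,\\ u+1&\text{if }u>d,\end{cases}
\qquad\qquad
\mathrm{merge}_d(u)=\begin{cases}u&\text{if }u\le d,\\ u-1&\text{if }u>d.\end{cases}
\]
Define a sequence of maps $\Pi(G,d)$, applied from left to right. For a leaf with value $e$ it is the single map $\mathrm{split}_{d,e}$. For the gates, let
\begin{align*}
\Pi(G_1\vee G_2,d)&=\Pi(G_1,d),\ \Pi(G_2,d),\ \mathrm{merge}_{d+1},\\
\Pi(G_1\wedge G_2,d)&=\Pi(G_1,d),\ \Pi(G_2,d+1),\ \mathrm{merge}_{d}.
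\end{align*}
We show by induction that $\Pi(G,d)$ computes $\mathrm{split}_{d,e}$, where $e$ is the value of $G$. For both gates, a state $u<d$ does not move, and a state $u>d$ passes through $u+1$ and $u+2$ and ends at $u+1$. Starting from $u=d$, the states after the three parts are as follows.
\[
\begin{array}{c|c|c}
\text{values of }G_1,G_2&G_1\vee G_2&G_1\wedge G_2\\\hline
0,0& d,\ d,\ d& d,\ d,\ d\\
0,1& d,\ d+1,\ d+1& d,\ d,\ d\\
1,0& d+1,\ d+2,\ d+1& d+1,\ d+1,\ d\\
1,1& d+1,\ d+2,\ d+1& d+1,\ d+2,\ d+1
\end{array}
\]
This completes the induction. Starting from any $u$, the part for $G_2$ is entered in a state at most $u+1$. Hence, again by induction, no intermediate state exceeds $u+\rho(G)+1$.

In particular, $\Pi(G,0)$ started at $0$ never exceeds $W-2$. Replace each of its maps $f$ by the map on $[W]$ that fixes $W-1$ and sends $u\le W-2$ to $\min\{f(u),W-2\}$. Append the map that fixes $0$ and sends all other states to $W-1$. Finally, compose every map that does not belong to a leaf into both maps of the preceding leaf. Properties (i) and (ii) now hold. Property (iii) holds because $\mathrm{split}_{d,0}$, $\mathrm{merge}_d$ and the appended map all fix $0$.
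\end{proof}

Lemmas~\ref{lem:strings} and~\ref{lem:formula} already give a reduction from Formula-Pair~\cite{AB}. Here we are given a formula $G$ of size $s$ and lists $A,B$ of assignments to the two halves of its variables, and ask whether some pair in $A\times B$ satisfies $G$. For each $a\in A$, use the $s$ instructions of $G$ as one line, with the leaves determined by $a$ hardwired. For each $b\in B$, use one cell that holds the values of the other leaves. Add $|B|$ identity lines at both ends. Some shift accepts if and only if some pair satisfies $G$, and the strings have lengths $O((|A|+|B|)s\log^2s)$ and $O(|B|s\log^2s)$. For our theorems we must remove the factor $s$ from the length of the pattern.

\subsection{Trying All Assignments}
We now prove Lemma~\ref{lem:main}. Choose $h\in\{\lceil\log\ell\rceil,\lceil\log\ell\rceil+1\}$ so that $q=k-h$ is odd. Since $\ell\le2^{k-2}$, we have $q\ge1$. Name the variables $x_0,\dots,x_{q-1},z_0,\dots,z_{h-1}$, and set
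\[
H=q2^h,\qquad r=4h(h+1),\qquad W=3h+3 .
\]
Then $\lambda=O(\log^4\ell)$ in Lemma~\ref{lem:strings}. Choose $K$ in the range allowed there so that $M=(m-K-2W)/\lambda$ is an integer.

For $b\in\{0,1\}^q$ and $i\in\mathbb Z$, let $a_{b,i}$ be the assignment
\[
x_v=b[(i+v)\bmod q],\qquad z_v=\text{bit $v$ of }(i\bmod2^h),
\]
where bit $0$ is the least significant. Let $R$ be the set of strings in $\{0,1\}^q$ that are lexicographically smallest among their cyclic rotations. We can list $R$ in $O(2^qq^2)$ time, and Burnside's lemma gives $|R|\le2^q/q+2^{q/2}=O(2^q/q)$. Since $q$ is odd, the pair $(i\bmod q,\,i\bmod2^h)$ takes all values as $i$ ranges over $[H]$. Hence every assignment equals $a_{b,i}$ for some $b\in R$ and $i\in[H]$.

\step{Constructing the input.}
The cell $y_b(i)$ stores the \emph{data bit} $b[i\bmod q]$ and the $h$ bits of the \emph{counter} $i\bmod2^h$. It consists of $2h$ identical copies of the list of these $h+1$ bits and their complements, which makes $r$ bits. The \emph{blank} cell is $0^r$.

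For each $b\in R$ we write the \emph{segment} $y_b(0),\dots,y_b(2H-1)$, followed by $H$ blanks. This uses $3H|R|=O(2^k)$ cells, which is at most $M$ if $C$ is large enough. We append blanks until there are $M$ cells. Note that the input, and hence the pattern, depends only on $k$, $\ell$ and $m$.

\step{Constructing the program.}
Let $F$ be a formula in the list, ordered so that $\rho(F)\le\log\ell\le h$. Number its leaves $0,\dots,|F|-1$ from left to right. We give leaf $j$ an \emph{offset} $o_j$ and a constant-free \emph{leaf gadget}. The gadget is a formula over the bits stored in a cell, and its value on $y_b(i+o_j)$ equals the value of leaf $j$ under $a_{b,i}$, for all $b$ and $i$.
\begin{itemize}
\item Case 1: the leaf is a literal of $x_v$. Set $o_j=jq+v$. The data bit of $y_b(i+o_j)$ is $b[(i+v)\bmod q]$, so the gadget is the data bit or its complement.
\item Case 2: the leaf is a literal of $z_v$. Set $o_j=jq$, and let $c$ be the number formed by the $v+1$ lowest counter bits of the cell. Then $z_v=1$ if and only if $(c-o_j)\bmod2^{v+1}\ge2^v$. So the literal is true exactly when $c$ lies in a fixed cyclic interval of length $2^v$. This condition is one comparison, or the conjunction or disjunction of two comparisons, of the form $c\ge t$ or $c<t$ with $0<t<2^{v+1}$. By recursion on the highest bit, each comparison has a constant-free formula with at most $v+1$ leaves. The gadget thus has at most $2h$ leaves.
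\end{itemize}
The offsets are strictly increasing and smaller than $q|F|\le H$. Let $\hat F$ be $F$ with every leaf replaced by its gadget. Then $\rho(\hat F)\le3h$, so Lemma~\ref{lem:formula} gives instructions of width $W$ for $\hat F$.

We spread these instructions over $q|F|$ lines. The instruction for the $t$th leaf of the gadget of leaf $j$ goes into line $o_j$, at the position where the $t$th copy in a cell holds the required bit or complement. This keeps the instructions in order. All other positions get the identity instruction, in which both maps are the identity.

The program consists of $M$ identity lines, then the lines of all formulas in the list, and then $M$ more identity lines. So $N\le2M+qL$.

\step{Correctness.}
By the choice of the gadgets,
\begin{equation}\label{eq:eval}
\text{if the lines of $F$ read $y_b(i),y_b(i+1),\dots$, then $\hat F$ evaluates to $F(a_{b,i})$.}
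\end{equation}
A run may start or stop in the middle of a formula. To deal with this, fix a shift and pad the input with blanks on both sides until it covers the whole program. Call the run on this padded input the \emph{extended run}. By property (iii) of Lemma~\ref{lem:formula}, the added blanks on the left leave the state at $0$. So the extended run agrees with the actual run on all lines that the actual run executes. By (i) and (ii), the extended run enters and leaves every formula in state $0$ or $W-1$, and it never leaves $W-1$.

\begin{claim}\label{cl:sound}
If some shift is accepting, then some formula in the list is satisfiable.
\end{claim}
\begin{proof}
The extended run ends in state $W-1$, so some $\hat F$ evaluates to true on the cells that its lines read. These are at most $H$ consecutive cells, so they meet at most one segment. They meet at least one, since blank cells make all leaves false. Hence there are $b\in R$ and $i\in\mathbb Z$ such that, for each offset $o$, the cell at offset $o$ is either $y_b(i+o)$ or blank. Replacing each blank by the corresponding cell $y_b(i+o)$ can only change leaves of $\hat F$ from false to true. So $\hat F$ remains true, and $a_{b,i}$ satisfies $F$ by~\eqref{eq:eval}.
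\end{proof}

\begin{claim}\label{cl:complete}
For every $F$ in the list, $b\in R$ and $i\in[H]$, there is a shift at which the first line of $F$ reads cell $i$ of the segment of $b$. If $a_{b,i}$ satisfies $F$, this shift is accepting. If $F$ is the only formula in the list, the converse holds too.
\end{claim}
\begin{proof}
The shift exists because of the $M$ identity lines at each end. Since $i+q|F|\le2H$, all lines of $F$ read cells of this segment. By~\eqref{eq:eval}, $\hat F$ evaluates to $F(a_{b,i})$. The run enters $F$ in state $0$ or $W-1$, so if $\hat F$ is true it leaves $F$ in state $W-1$ and stays there. If $F$ is the only formula and $\hat F$ is false, the run enters and leaves $F$ in state $0$ and ends in state $0$.
\end{proof}

\step{Analysis.}
Apply Lemma~\ref{lem:strings}. We get $|P|=m$ and
\[
|S|\le9\lambda(2M+qL)+K+2\le18m+9\lambda kL,
\]
which is at most $n$ if $C$ is large enough. Append zeros to $S$ until it has length $n$. Since $P$ ends with a one, this does not change the windows of length at most $\tau$. Claims~\ref{cl:sound} and~\ref{cl:complete} give the required equivalence. Apart from listing $R$, the construction takes $O(n)$ time. For a single formula, Claim~\ref{cl:complete} lets us read off the truth table by inspecting one starting position for each of the $O(2^k)$ pairs $(b,i)$. This proves Lemma~\ref{lem:main}.

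\section{Logarithmic Factors}

\subsection{Upper bound}
We begin with Theorem~\ref{thm:upper}. Let $\sigma$ be the number of distinct letters in $P$. Using radix sort, we rename these letters to $0,\dots,\sigma-1$ and all other letters to $\sigma$. We also list the positions of each letter in $S$ in increasing order. This takes $O(n)$ time.

If $\sigma>\log^3n$, some letter $P[j]$ occurs at most $n/\log^3n$ times in $S$. We then proceed as in the query algorithm of~\cite{Bille}. For each occurrence, we match $P[j]$ to it and extend greedily to the left and to the right, with one binary search per letter. The shortest result is a shortest window, and the time is $O(nm/\log^2n)$. From now on assume $\sigma\le\log^3n$.

Minimal windows are not nested, so the $i$th smallest left end belongs to the $i$th smallest right end. It suffices to find the right ends, since the left ends are found in the same way on the reversed strings. The right ends are exactly the end positions of greedy alignments. Indeed, the greedy alignment from the left end of a minimal window ends at its right end. Conversely, if the greedy alignment from $i$ ends at $j$, then any minimal window inside $S[i\cdots j]$ ends at $j$.

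We follow all greedy alignments at once. Let $A_j$ be the set of $u\in[m]$ such that some greedy alignment from a position at most $j$ has matched exactly $u$ letters before position $j$. Then $A_0=\{0\}$ and
\[
A_{j+1}=\{0\}\cup\{u\in A_j: P[u]\ne S[j]\}\cup\{u+1: u\in A_j,\ u<m-1,\ P[u]=S[j]\}.
\]
Position $j$ is a right end if and only if $m-1\in A_j$ and $P[m-1]=S[j]$.

Split $[m]$ into intervals of $b=\lfloor\frac14\log n\rfloor$ elements, the last one possibly shorter. Split $S$ into chunks of $b'=\Theta(\log n/\log(2\sigma))$ letters, so that a chunk together with one extra bit per letter fits into $b$ bits. Fill the last chunk with the letter $\sigma$. The \emph{carry} of an interval $J$ at position $j$ is the bit that says whether $u=\max J$ satisfies $u\in A_j$ and $P[u]=S[j]$.

Consider an interval $J$ and a chunk starting at $j$. The set $A_j\cap J$, the letters of the chunk, and the $b'$ carries of the preceding interval determine $A_{j+b'}\cap J$ and the $b'$ carries of $J$. For the first interval, all incoming carries are taken to be $1$. For fixed $J$ this function has at most $2^{2b}\le\sqrt n$ arguments, so we can tabulate it in $O(\sqrt n\log^2n)$ time. We then process all of $S$ for $J$ with $O(n/b')$ lookups. We treat the intervals from left to right, and the carries of the last one mark the right ends. The total time is
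\[
O\bigl(n+\lceil m/b\rceil\cdot n/b'\bigr)=O\bigl(n+nm\log(2\sigma)/\log^2n\bigr).
\]
Since $\sigma\le\log^3n$, Theorem~\ref{thm:upper} follows.

\subsection{Lower bound}\label{sec:lower}
To prove Theorem~\ref{thm:lower} we need an algorithmic version of Lemma~\ref{lem:tal}. We cut the formula into pieces that are small enough to be minimized by exhaustive search. The decomposition is standard~\cite{IMZ,Tal14}, and Tal~\cite{Tal15} has used shrinkage as a black box in a deterministic satisfiability algorithm. We give a full proof of the version we need.

\begin{lemma}\label{lem:round}
Let $G$ be a formula of size $g$ over $a$ variables, let $1\le b<a$, and let $t=\lceil(a/b)^2\rceil$. In $2^{a-b}\,2^{O(t\log t)}(ag)^{O(1)}$ time we can find a set $V$ of $b$ variables and, for each assignment to the other variables, a formula for the resulting restriction of $G$. These formulas have size at most $14g$ and average size $O(1+g(b/a)^2)$.
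\end{lemma}
\begin{proof}
We first write $G$ as a tree of $\wedge$ and $\vee$ gates whose leaves are formulas of size at most $2t$, called \emph{pieces}. If $g\le t$, then $G$ is the only piece. Otherwise we use at most $7g/t$ pieces, as follows.

Call a node \emph{heavy} if its subformula has size greater than $t$. There are fewer than $g/t$ heavy nodes with no heavy child, and their subformulas become pieces. There are also fewer than $g/t$ nodes with two heavy children, and we keep these gates. The other heavy nodes form fewer than $2g/t$ maximal paths, and each of these nodes has one light child. Cut each path greedily into stretches, ending a stretch once the total size of its light children reaches $t$. This gives at most $3g/t$ stretches, each with light children of total size less than $2t$. A stretch is monotone in the value $w$ of the heavy node below it. It can therefore be replaced by $E_0\vee(w\wedge E_1)$, where $E_e$ is the stretch with the constant $e$ in place of $w$. We take $E_0$ and $E_1$ as pieces. Note that $w$ is still used only once.

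For each piece and each of the at most $3^{2t}$ partial assignments to its variables, find a smallest formula for the restricted piece by exhaustive search. This takes $2^{O(t\log t)}$ time per piece. To restrict $G$, we substitute these formulas for the pieces. The result has size at most $14g$. Let $\phi(V)$ be its average size over all assignments to the variables outside $V$. Fixing another variable cannot increase the minimum size of a piece, so $\phi$ is monotone under inclusion.

Let $V'$ contain each variable independently with probability $p=b/a$. Since $2tp^2\le4$, Lemma~\ref{lem:tal} shows that each piece contributes $O(1)$ to $\mathbb E[\phi(V')]$. The integer mean $b$ of the binomial variable $|V'|$ is also a median, so $|V'|\ge b$ with probability at least $1/2$. Conditioned on this event, a random $b$-element subset $V$ of $V'$ is uniform among all sets of $b$ variables. Hence, for uniform $V$,
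\[
\mathbb E[\phi(V)]\le2\,\mathbb E[\phi(V')]=O(1+g/t).
\]
We find a set that is at least this good by the method of conditional expectations, deciding one variable at a time. The contribution of a piece depends only on which of its at most $2t$ variables lie in $V$. The conditional probability of each such outcome is a ratio of binomial coefficients. So each conditional expectation can be computed exactly in $2^{O(t)}(ag)^{O(1)}$ time. Finally we write out the $2^{a-b}$ formulas.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $F$ be a formula over $\nu$ variables of size at most $s$, where $\nu^2\le s\le\nu^4$, and let $1\le k\le2\nu/3$. For some
\[
L=2^{\nu-k}\,s\,(k/\nu)^2\log^{O(1)}\nu,
\]
we can compute in $O(2^\nu/\nu^2+L)$ time a list of formulas over $k$ variables, of total size at most $L$ and each of size $O((sk/\nu)\log^2\nu)$, such that $F$ is satisfiable if and only if some formula in the list is.
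\end{lemma}
\begin{proof}
We may assume that $\nu$ is large. We maintain a list of partial assignments that partition $\{0,1\}^\nu$, together with a formula for the restriction of $F$ under each of them. Let $a_0=\lfloor3\nu/4\rfloor$. We start by fixing the $\nu-a_0$ most frequent variables of $F$ in all possible ways. Every other variable occurs at most $4s/\nu$ times in $F$.

Let $k'=\max\{k,\lceil\log^2\nu\rceil\}$ and $a_{i+1}=\max\{k',\lceil a_i^{0.9}\rceil\}$. In round $i$ we apply Lemma~\ref{lem:round}, with $a=a_i$ and $b=a_{i+1}$, to every formula in the list. After $O(\log\log\nu)$ rounds each formula has $k'$ free variables, and we stop. All formulas have size $\nu^{O(1)}$ throughout. In each round $t\le\lceil a^{0.2}\rceil$ and $b\ge\max\{a^{0.9},\log^2\nu\}$. So the round takes time
\[
2^{\nu-a}\cdot2^{a-b}\,2^{O(t\log t)}\nu^{O(1)}=2^{\nu-b+o(b)}=2^\nu/\nu^{\omega(1)}.
\]

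Let $g_i$ be the average size after $i$ rounds. Then $g_0\le s$ and $g_{i+1}\le c\,(1+g_i(a_{i+1}/a_i)^2)$ for a constant $c\ge1$. Since $s(a_i/a_0)^2\ge1$ for all $i$, induction gives $g_i\le(2c)^i\,s\,(a_i/a_0)^2$. The final average size is therefore at most $s(k/\nu)^2\log^{O(1)}\nu$.

Next we bound the individual sizes. For each of the $2^{\nu-k'}$ partial assignments, substitute it directly into $F$ and propagate constants. This takes $\nu^{O(1)}$ time and gives a formula of size at most $4sk'/\nu$. We keep the smaller of this formula and the one in the list.

Finally, in each formula we fix $k'-k$ more variables in all possible ways and rename the remaining $k$ variables. This increases neither the average nor the maximum size, and it takes $O(L)$ time.
\end{proof}

We can now prove Theorem~\ref{thm:lower}. Assume that an algorithm with the stated running time exists. Let $\gamma>2$ be the constant from the definition of admissibility, and fix a rational $\delta$ with
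\[
0<\delta\le\tfrac15\min\{1,\epsilon,\gamma-2\}.
\]
Let $F$ be a formula with $\nu$ variables and size at most $s=\nu^{3+\delta}$, where $\nu$ is large.

\step{Choosing the lengths.}
Let $n$ be the smallest power of two such that $n\ge2^{\nu/2}$ and $n\mu(n)\ge2^\nu\nu^{1+2\delta}\log^3\mu(n)$, and let $m=\mu(n)$. The second condition fails for the first power of two that satisfies the first condition, because $\mu(n)\le n/20$. It holds for $2^{2\nu}$. Hence $\log n=\Theta(\nu)$, and the minimality of $n$ together with $\mu(2n)=O(\mu(n))$ gives
\begin{equation}\label{eq:nm}
nm=\Theta\bigl(2^\nu\,\nu^{1+2\delta}\log^3m\bigr).
\end{equation}
We have $m=\Omega(\nu^\gamma)$, and $m\le n$ implies $\log m\le\nu/2+O(\log\nu)$. Choose $k$ with $2^k=\Theta(m/\log^5\nu)$. Then $1\le k\le2\nu/3$.

\step{Algorithm.}
Apply Lemma~\ref{lem:shrink} to $F$ and $k$, and then apply Lemma~\ref{lem:main} to the resulting list with the lengths $n$ and $m$. Run the assumed algorithm on $S$ and $P$. We report that $F$ is satisfiable if and only if the shortest window has length $\tau$.

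\step{Correctness.}
We only have to check the conditions of Lemma~\ref{lem:main}. The formulas have size at most $\ell=O(k\nu^{2+\delta}\log^2\nu)$. Since $2^k/k=\Omega(\nu^\gamma/\log^6\nu)$ and $\gamma>2+\delta$, we have $\ell\le2^{k-2}$. Since $\log\ell=O(\log\nu)$, we have $m\ge C2^k\log^4\ell$. Admissibility gives $n\ge20m$. Finally, by~\eqref{eq:nm},
\[
kL\log^4\ell\;\le\;\frac{2^\nu\,\nu^{1+\delta}\log^3m}{m}\,\log^{O(1)}\nu\;\le\;\frac{n\log^{O(1)}\nu}{\nu^\delta}\;=\;o(n).
\]

\step{Analysis.}
We count steps on $\Theta(\nu)$-bit words. Since $L=O(n)$ and $k\le2\nu/3$, the two lemmas take $O(2^\nu/\nu^2+n)$ steps. From~\eqref{eq:nm}, $m=\Omega(\nu^\gamma)$ and $\log n=\Theta(\nu)$ we get
\[
n=O\bigl(2^\nu\,\nu^{1+2\delta-\gamma}\log^3\nu\bigr)
\qquad\text{and}\qquad
\frac{nm}{\log^{2+\epsilon}n\cdot\log^3m}=O\bigl(2^\nu\,\nu^{2\delta-1-\epsilon}\bigr).
\]
By the choice of $\delta$, the total number of steps is $O(2^\nu/\nu^{1+2\delta})$. At a cost of $\nu^{1+o(1)}$ per step, we decide satisfiability of $F$ in $O(2^\nu/\nu^\delta)$ time. This contradicts Conjecture~\ref{con:fsh} and proves Theorem~\ref{thm:lower}.

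\section{Polynomial Factors}\label{sec:poly}
The remaining two theorems use Lemma~\ref{lem:main} without shrinkage.

\subsection{Satisfiability}
For Theorem~\ref{thm:poly}, let $F$ have $\nu$ variables and size $s\le2^{\alpha\nu}$. Put $X=2^\nu s$ and $k=\lceil\frac{\alpha}{1+\alpha}\log X\rceil$. The bound on $s$ gives $\log s\le k\le\nu$. Fix $\nu-k$ variables in all possible ways. This yields formulas of size at most $\ell=2^k$ and of total size at most $L=2^{\nu-k}s\le X^{1/(1+\alpha)}$. We add two unused variables, so that Lemma~\ref{lem:main} applies with $k+2$ variables.

Take $n=\Theta(X^{1/(1+\alpha)}\nu^{6/\alpha})$ and $m=\mu(n)=\Theta(X^{\alpha/(1+\alpha)}\nu^6)$. Since $\log\ell=k\le\nu$, these lengths satisfy the conditions of the lemma for large $\nu$. The construction takes $X^{1/(1+\alpha)}\nu^{O(1)}$ time, and $1/(1+\alpha)\le1-\epsilon$. Since $nm=X\nu^{O(1)}$, the assumed algorithm takes $X^{1-\epsilon}\nu^{O(1)}$ time. This proves Theorem~\ref{thm:poly}.

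\subsection{Quantified formulas}
For Theorem~\ref{thm:qbf}, let $k=\lceil(\nu+\log s)/2\rceil\le\nu$. Expand each of the $\nu-k$ innermost quantifiers into a disjunction or a conjunction of two copies. This gives one formula of size $2^{\nu-k}s\le2^k$ over $x_1,\dots,x_k$. Add two unused variables and apply Lemma~\ref{lem:main} with $n=2^k\nu^{O(1)}$.

No window is shorter than $\tau$, so by reporting the shortest windows we learn all windows of length $\tau$. The lemma then gives us the truth table of the formula, from which we evaluate the $k$ outer quantifiers in $O(2^k)$ time. The total time is $2^{(2-\epsilon)k}\nu^{O(1)}=(2^\nu s)^{1-\epsilon/2}\nu^{O(1)}$. This proves Theorem~\ref{thm:qbf}.

\begin{thebibliography}{99}

\bibitem{AB}
Amir Abboud and Karl Bringmann.
\newblock Tighter connections between Formula-SAT and shaving logs.
\newblock In {\em Proc. 45th ICALP}, 2018. Full version: arXiv:1804.08978.

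\bibitem{AHVW}
Amir Abboud, Thomas Dueholm Hansen, Virginia Vassilevska Williams, and Ryan Williams.
\newblock Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made.
\newblock In {\em Proc. 48th STOC}, pages 375--388, 2016.

\bibitem{BLMS}
David A. Mix Barrington, Chi-Jen Lu, Peter Bro Miltersen, and Sven Skyum.
\newblock Searching constant width mazes captures the $\mathsf{AC}^0$ hierarchy.
\newblock In {\em Proc. 15th STACS}, pages 73--83, 1998.

\bibitem{Bille}
Philip Bille, Inge Li G{\o}rtz, Shay Mozes, Teresa Anna Steiner, and Oren Weimann.
\newblock The fine-grained complexity of episode matching.
\newblock In {\em Proc. 33rd CPM}, pages 4:1--4:12, 2022.

\bibitem{Claude}
Claude (Anthropic).
\newblock A $2^{o(n)}$ time algorithm for 3-SAT.
\newblock Preprint, October 2026.

\bibitem{Das}
Gautam Das, Rudolf Fleischer, Leszek Gasieniec, Dimitrios Gunopulos, and Juha K{\"a}rkk{\"a}inen.
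\newblock Episode matching.
\newblock In {\em Proc. 8th CPM}, pages 12--27, 1997.

\bibitem{Hastad}
Johan H{\aa}stad.
\newblock The shrinkage exponent of De Morgan formulas is 2.
\newblock {\em SIAM J. Comput.}, 27(1):48--64, 1998.

\bibitem{IMZ}
Russell Impagliazzo, Raghu Meka, and David Zuckerman.
\newblock Pseudorandomness from shrinkage.
\newblock In {\em Proc. 53rd FOCS}, pages 111--119, 2012.

\bibitem{Kosche}
Maria Kosche, Tore Ko{\ss}, Florin Manea, and Viktoriya Pak.
\newblock Subsequences in bounded ranges: Matching and analysis problems.
\newblock arXiv:2207.09201, 2022.

\bibitem{Lohrey}
Markus Lohrey.
\newblock Compressed subsequence checking is PSPACE-complete.
\newblock arXiv:2609.14490, 2026.

\bibitem{MP}
William J. Masek and Michael S. Paterson.
\newblock A faster algorithm computing string edit distances.
\newblock {\em J. Comput. Syst. Sci.}, 20(1):18--31, 1980.

\bibitem{OpenAI}
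OpenAI.
\newblock The Exponential Time Hypothesis is false.
\newblock Preprint, October 2026.

\bibitem{SU}
Ravi Sethi and Jeffrey D. Ullman.
\newblock The generation of optimal code for arithmetic expressions.
\newblock {\em J. ACM}, 17(4):715--728, 1970.

\bibitem{Tal14}
Avishay Tal.
\newblock Shrinkage of De Morgan formulae by spectral techniques.
\newblock In {\em Proc. 55th FOCS}, pages 551--560, 2014.

\bibitem{Tal15}
Avishay Tal.
\newblock \#SAT algorithms from shrinkage.
\newblock ECCC report TR15-114, 2015.

\bibitem{Tiskin}
Alexander Tiskin.
\newblock Semi-local string comparison: algorithmic techniques and applications.
\newblock arXiv:0707.3619.

\end{thebibliography}
\end{document}
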